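\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A simple example of Beurling primes]{A simple example separating the Ces\`aro condition from Kahane's condition for Beurling primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short real-variable proof is given of the theorem of Debruyne, Schlage-Puchta, and Vindas that Ces\`aro estimates for Beurling integers do not imply Kahane's $L^2$-condition. One explicit system of generalized primes covers all cases of their theorem, with a smaller remainder in the prime number theorem.
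\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to separate, by an elementary example, two known sufficient conditions for the prime number theorem (PNT) for Beurling's generalized primes.

Recall \cite{bateman-diamond,beurling} that a system of \emph{generalized primes} is an unbounded real sequence $1<p_1\leq p_2\leq\dots$, in which repetitions are allowed. Its \emph{generalized integers} $1=n_0<n_1\leq n_2\leq\dots$ are the values of the formal finite products of the $p_i$, each formal product being listed once. We write
\[
N(x)=\sum_{n_i\leq x}1 \qquad\mbox{and}\qquad \pi(x)=\sum_{p_i\leq x}1\:.
\]

Beurling \cite{beurling} deduced the PNT $\pi(x)\sim x/\log x$ from $N(x)=ax+O(x/\log^{\gamma}x)$ with $a>0$ and $\gamma>3/2$. Two weaker hypotheses concern us here. Kahane \cite{kahane1} settled a conjecture of Bateman and Diamond by showing that it is enough to have
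\begin{equation}\label{kahane}
\int_1^\infty\left|\frac{(N(t)-at)\log t}{t}\right|^2\frac{\mathrm{d}t}{t}<\infty\:.
\end{equation}
Schlage-Puchta and Vindas \cite{s-v} showed that Beurling's estimate is only needed in the \emph{Ces\`aro sense}. One writes $N(x)=ax+O(x/\log^\gamma x)$ $(\mathrm{C})$ if, for some $m\in\mathbb{N}$,
\begin{equation}\label{riesz}
\int_1^x\frac{N(t)-at}{t}\left(1-\frac tx\right)^m\mathrm{d}t=O\left(\frac{x}{\log^\gamma x}\right),\qquad x\to\infty\:.
\end{equation}

Debruyne, Schlage-Puchta, and Vindas \cite{d-s-v} proved that (\ref{kahane}) can fail even when the Ces\`aro estimate holds for every $\gamma$. We shall establish their result in the following form.

\begin{theorem}\label{thmain}
There are a system $P$ of generalized primes and a constant $a>0$ such that
\begin{equation}\label{cesaro}
N(x)=ax+O\left(\frac{x}{\log^n x}\right)\quad(\mathrm{C})\:,\qquad n=1,2,3,\dots,
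\end{equation}
while
\begin{equation}\label{nkahane}
\int_1^\infty\left|\frac{(N(t)-at)\log t}{t}\right|^2\frac{\mathrm{d}t}{t}=\infty\:.
\end{equation}
The prime counting function of $P$ satisfies
\begin{equation}\label{pnt}
\pi(x)=\frac{x}{\log x}+O\left(\frac{x}{\log^2x}\right).
\end{equation}
\end{theorem}

The original statement \cite[Thm.~1.1]{d-s-v} provides, for each $1<\alpha<3/2$, a system $P_\alpha$ with (\ref{cesaro}), (\ref{nkahane}), and the remainder $O(x/\log^\alpha x)$ in (\ref{pnt}). It follows from Theorem \ref{thmain} by taking $P_\alpha=P$ for all $\alpha$.

The proof in \cite{d-s-v} starts from the continuous prime density $(1-\cos(\log^\alpha x))/\log x$. Its zeta function is estimated on the line $\Re e\:s=1$ by a Littlewood--Paley decomposition and stationary phase. The estimates are transferred to a discrete system with the help of bounds for prime gaps. They are then converted into information on $N$ through Plancherel's theorem, the Wiener--Ikehara theorem, and structure theorems for quasiasymptotics of distributions.

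We use a different system, for which none of these steps is needed. The logarithms of its primes lie on the lattices $2^{-k}\Z$, the $k$-th lattice being used only where $\log p$ is of size $2^k$. These lattices are nested groups, so the logarithms of the generalized integers lie on them too. Thus $N$ is a step function with steps of length about $x/\log x$ or more, which forces (\ref{nkahane}). On the other hand, a lattice sum of a smooth function is very close to its integral, so the primes are very regular on average. An iteration of Chebyshev's identity passes this regularity to the integers and gives (\ref{cesaro}). We isolate these facts in Section \ref{aux} and define $P$ in Section \ref{example}. The deepest tool is Poisson summation for compactly supported $C^2$-functions.

Several ingredients have precedents. It is classical that $N(x)/x$ oscillates when the primes lie in a single geometric progression, as for the norms of polynomials over a finite field. Prime measures with atoms along a geometric progression also occur in examples of Kahane \cite{kahane2} and of Debruyne, Diamond, and Vindas \cite[Sect.~4]{d-d-v}. What we add is the gradual refinement of the progression. Lemma \ref{lemcesaro} is a variant of one direction of a theorem of Debruyne and Vindas \cite[Sect.~5]{d-v}, who characterize (\ref{cesaro}) by Ces\`aro estimates for the primes and by the boundary behavior of the zeta function. We prove the lemma directly, in the convolution calculus of Diamond \cite{diamond}. Subtracting the main term in Chebyshev's identity is a standard device of that calculus; see, for instance, \cite[Sect.~2]{d-d-v}.

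\subsection{Notation}
We mostly use the variable $u=\log x$. All measures are locally finite and supported in $[0,\infty)$, and $\delta_\lambda$ is the unit mass at $\lambda$. Convolution is additive, $(\nu\ast f)(u)=\int f(u-w)\dd\nu(w)$. We only convolve measures and functions supported in $[0,\infty)$, so these integrals have bounded range; in particular, convolution is associative and commutes with differentiation. Multiplication by the variable is denoted by $uf$ or $u\nu$. The Laplace transform $\Lap\{\nu;\varepsilon\}=\int e^{-\varepsilon u}\dd\nu(u)$ of a measure, or likewise of a function, is only used for real $\varepsilon>0$.

For an integer $r\geq2$, let $\F_r$ be the class of all $f\in C^r(\R)$ that vanish on $(-\infty,0]$ and satisfy
\[
f^{(j)}(u)\ll(1+u)^{-r}\:,\qquad u\geq0\:,\quad 0\leq j\leq r\:.
\]
Implied constants may depend on the system, on $f$, and on $j,m,n,r$, but never on $u$, $x$, $\varepsilon$, or the lattice index $k$.

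\section{Auxiliary lemmas}\label{aux}

\subsection{A criterion for the Ces\`aro estimates}
Consider a system with $\sum_p p^{-s}<\infty$ for $s>1$, where $p$ runs over the generalized primes with multiplicity. Then $\zeta(s)=\sum_i n_i^{-s}=\prod_p(1-p^{-s})^{-1}$ converges for $s>1$. On $[0,\infty)$ we define the measures
\[
\nu=\sum_{i\geq0}\frac{1}{n_i}\,\delta_{\log n_i}\:,\qquad
\mu=\sum_p\sum_{j\geq1}\frac{\log p}{p^j}\,\delta_{j\log p}\:,\qquad
\rho=\mu-\mathrm{d}u\:.
\]
Thus $\Lap\{\nu;\varepsilon\}=\zeta(1+\varepsilon)$ and $\Lap\{\mu;\varepsilon\}=-\zeta'(1+\varepsilon)/\zeta(1+\varepsilon)$. Chebyshev's identity $\log n_i=\sum_{p^j\mid n_i}\log p$, in which divisibility refers to formal products, takes the form
\begin{equation}\label{chebyshev}
u\nu=\nu\ast\mu\:.
\end{equation}

\begin{lemma}\label{lemcesaro}
Assume that, for all $r\geq2$ and $f\in\F_r$,
\begin{equation}\label{hyp}
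(\rho\ast f)(u)\ll(1+u)^{-r}\:,\qquad u\geq0\:.
\end{equation}
Then $(\ref{cesaro})$ holds for some $a>0$.
\end{lemma}

\begin{proof}
We first find $a$. Take a non-negative $g\in\F_2$ that is not identically zero. By (\ref{hyp}), $\rho\ast g$ is integrable, so $\Lap\{\rho;\varepsilon\}\Lap\{g;\varepsilon\}$ is bounded. For $0<\varepsilon\leq1$ we have $\Lap\{g;\varepsilon\}\geq\Lap\{g;1\}>0$, and hence
\[
\frac{\mathrm{d}}{\mathrm{d}\varepsilon}\log\bigl(\varepsilon\zeta(1+\varepsilon)\bigr)=-\Lap\{\rho;\varepsilon\}=O(1)\:.
\]
Therefore $\varepsilon\zeta(1+\varepsilon)$ has a finite limit $a>0$ as $\varepsilon\to0^+$. In particular,
\begin{equation}\label{crude}
\nu([0,u])\leq e\,\zeta(1+1/u)\ll u\:,\qquad u\geq1\:.
\end{equation}

Next, we introduce the operator
\[
Tf=uf+\rho\ast f\:.
\]
It maps $\F_{2r}$ into $\F_r$ for $r\geq 2$. Indeed, if $f\in\F_{2r}$, then $uf\in\F_r$; moreover, $f^{(j)}\in\F_r$ for $j\leq r$, so (\ref{hyp}) applies to $(\rho\ast f)^{(j)}=\rho\ast f^{(j)}$. Since $\mu\ast f'=\rho\ast f'+f$, we have $(Tf)'=uf'+\mu\ast f'$. Together with (\ref{chebyshev}), this gives
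\begin{equation}\label{key}
u(\nu\ast f')=\nu\ast(uf')+(u\nu)\ast f'=\nu\ast(Tf)'\:.
\end{equation}

Fix $n\geq1$, put $m=2^{n+3}$, and let $f\in\F_m$. Then $T^{n+2}f$ belongs to $\F_2$ and so has a bounded derivative. Applying (\ref{key}) $n+2$ times and then (\ref{crude}), we get
\[
u^{n+2}(\nu\ast f)'(u)=\bigl(\nu\ast(T^{n+2}f)'\bigr)(u)\ll u\:,\qquad u\geq1\:.
\]
Thus $(\nu\ast f)'(u)\ll u^{-n-1}$, and integration yields $(\nu\ast f)(u)=c+O(u^{-n})$ for some constant $c$. Its value is
\[
c=\lim_{\varepsilon\to0^+}\varepsilon\Lap\{\nu\ast f;\varepsilon\}
=\lim_{\varepsilon\to0^+}\varepsilon\zeta(1+\varepsilon)\Lap\{f;\varepsilon\}
=a\int_0^\infty f(u)\dd u\:.
\]

We apply this to the function that vanishes for $u<0$ and is given by
\[
f(u)=e^{-u}\int_0^u(1-e^{-w})^m\dd w\:,\qquad u\geq0\:.
\]
It lies in $\F_m$, because this expression has a zero of order $m+1$ at $0$ and decays exponentially with all its derivatives. Its integral is $\int_0^\infty e^{-w}(1-e^{-w})^m\dd w=1/(m+1)$. The substitution $t=xe^{-w}$ now shows that
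\begin{align*}
\int_1^x\frac{N(t)}{t}\left(1-\frac tx\right)^m\mathrm{d}t
&=\sum_{n_i\leq x}\int_0^{\log(x/n_i)}(1-e^{-w})^m\dd w\\
&=x\,(\nu\ast f)(\log x)=\frac{ax}{m+1}+O\left(\frac{x}{\log^nx}\right).
\end{align*}
Subtracting $a\int_1^x(1-t/x)^m\dd t=ax/(m+1)+O(1)$, we obtain (\ref{riesz}) with $\gamma=n$.
\end{proof}

\subsection{An obstruction to Kahane's condition}
The next lemma uses only the location of the primes, not their number.

\begin{lemma}\label{lemkahane}
Assume that, for each integer $k\geq0$, all generalized primes with $\log p\leq2^{k+1}$ satisfy $\log p\in2^{-k}\Z$. Then $(\ref{nkahane})$ holds for every $a>0$.
\end{lemma}

\begin{proof}
Put $h=2^{-k}$. If $\log n_i\leq2^{k+1}$, the assumption applies to every prime factor of $n_i$, so $\log n_i\in h\Z$. Hence $[2^k,2^{k+1})$ splits into intervals $[\lambda,\lambda+h)$ on which $N(e^u)$ is constant. On such an interval, $ae^u-N(e^u)$ has derivative at least $ae^\lambda$, so its absolute value is at least $ahe^\lambda/4$ outside a set of measure at most $h/2$. Since $e^u<3e^\lambda$ and $uh\geq1$ there, we have
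\begin{equation}\label{lower}
u\,\bigl|e^{-u}N(e^u)-a\bigr|\geq\frac{a}{12}
\end{equation}
on at least half of each interval $[2^k,2^{k+1})$, and thus on a set of infinite measure. With $t=e^u$, the integral in (\ref{nkahane}) is the integral over $(0,\infty)$ of the square of the left side of (\ref{lower}).
\end{proof}

\subsection{Riemann sums}
We also need two standard estimates.

\begin{lemma}\label{lemsums}
Let $h>0$ and let $g\in C^r(\R)$, $r\geq2$, have compact support. Then
\begin{equation}\label{sum1}
\Biggl|h\sum_{\lambda\in h\Z,\ \lambda\leq u}g(\lambda)-\int_{-\infty}^ug(w)\dd w\Biggr|\leq h\int_{-\infty}^u|g'(w)|\dd w\:,\qquad u\in\R\:,
\end{equation}
and
\begin{equation}\label{sum2}
\Biggl|h\sum_{\lambda\in h\Z}g(\lambda)-\int_{-\infty}^\infty g(w)\dd w\Biggr|\leq h^r\int_{-\infty}^\infty|g^{(r)}(w)|\dd w\:.
\end{equation}
\end{lemma}

\begin{proof}
By partial summation, the difference in (\ref{sum1}) equals
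\[
h\int_{-\infty}^u\bigl(\{w/h\}-\{u/h\}\bigr)g'(w)\dd w\:,
\]
where braces denote the fractional part. By Poisson summation, the difference in (\ref{sum2}) equals $\sum_{l\neq0}\hat g(2\pi l/h)$, where $\hat g(t)=\int e^{-itw}g(w)\dd w$. Now use $|\hat g(t)|\leq|t|^{-r}\int|g^{(r)}|$ and $\sum_{l\neq0}(2\pi|l|)^{-r}<1$.
\end{proof}

\section{The example: Proof of Theorem \ref{thmain}}\label{example}

Fix a non-decreasing $\chi\in C^\infty(\R)$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Form the usual dyadic partition
\[
\varphi_k(u)=\chi(2^{-k}u)-\chi(2^{-k-1}u)\:,\qquad k=0,1,2,\dots\:.
\]
Then $\varphi_k\geq0$, $\sum_k\varphi_k=\chi$, and $\varphi_k$ vanishes outside $I_k=(2^k,2^{k+2})$. Each derivative of $\varphi_k$ is bounded uniformly in $k$. A point $u$ lies in at most two of the $I_k$, and for these $2^{-k}<4/u$. Consequently, for all $j\geq0$ and $r\geq1$,
\begin{equation}\label{partition}
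\sum_{k\geq0}2^{-kr}\bigl|\varphi_k^{(j)}(u)\bigr|\ll u^{-r}\:,\qquad u\geq1\:.
\end{equation}

Call $(k,\lambda)$ a \emph{node} if $k\geq 0$ and $\lambda\in I_k\cap2^{-k}\Z$. We define $P$ by letting each node contribute
\begin{equation}\label{defP}
\left\lfloor2^{-k}\varphi_k(\lambda)\,\frac{e^\lambda}{\lambda}\right\rfloor\quad\mbox{generalized primes equal to }e^\lambda\:.
\end{equation}
The number of nodes with $\lambda\leq u$ is at most $\sum_{2^k\leq u}2^ku\leq2u^2$. So $P$ has finitely many elements below any bound, and all its elements exceed $e$. It is infinite by the next lemma, and is therefore a system of generalized primes.

\begin{lemma}\label{lempnt}
The counting function of $P$ satisfies $(\ref{pnt})$.
\end{lemma}

\begin{proof}
Dropping the integer parts in (\ref{defP}) changes $\pi(e^u)$ by at most $2u^2$. Apply (\ref{sum1}) with $h=2^{-k}$ and $g(w)=\varphi_k(w)e^w/w$, for which $|g'(w)|\leq(\varphi_k(w)+|\varphi_k'(w)|)e^w/w$ on $[1,\infty)$. Summing over $k$ and using (\ref{partition}) with $r=1$, we find
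\[
\pi(e^u)=\int_1^u\chi(w)\frac{e^w}{w}\dd w+O\left(\int_1^u\frac{e^w}{w^2}\dd w+u^2\right)=\frac{e^u}{u}+O\left(\frac{e^u}{u^2}\right).\qedhere
\]
\end{proof}

In particular, $\sum_pp^{-s}$ converges for $s>1$, as Lemma \ref{lemcesaro} requires.

\begin{lemma}\label{lemhyp}
The system $P$ satisfies $(\ref{hyp})$ for all $r\geq2$ and $f\in\F_r$.
\end{lemma}

\begin{proof}
The first powers of the primes (\ref{defP}) give $\mu$ a mass at $\lambda$ that differs from $2^{-k}\varphi_k(\lambda)$ by at most $\lambda e^{-\lambda}$. We may thus write
\[
\rho=\eta+\sum_{k\geq0}\rho_k\:,\qquad
\rho_k=2^{-k}\sum_{\lambda\in2^{-k}\Z}\varphi_k(\lambda)\,\delta_\lambda-\varphi_k(w)\dd w\:,
\]
where $\eta$ collects these rounding errors, the higher prime powers, and the measure $(\chi(w)-1)\dd w$ on $[0,2]$. By the bound for the number of nodes and Lemma \ref{lempnt},
\[
\int e^{w/4}\dd|\eta|(w)\ll\sum_{(k,\lambda)}\lambda e^{-3\lambda/4}+\sum_p\frac{\log p}{p^{3/2}}+1<\infty\:.
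\]
Since $1+u\leq(1+w)(1+u-w)$ for $0\leq w\leq u$, it follows that
\[
(\eta\ast f)(u)\ll(1+u)^{-r}\int(1+w)^r\dd|\eta|(w)\ll(1+u)^{-r}\:.
\]

The value $(\rho_k\ast f)(u)$ is exactly the difference in (\ref{sum2}) for $h=2^{-k}$ and $g(w)=\varphi_k(w)f(u-w)$. It vanishes if $u\leq1$. If $u>1$, then $g$ is supported in $[1,u]$, and (\ref{sum2}), the Leibniz rule, and (\ref{partition}) give
\[
\sum_{k\geq0}|(\rho_k\ast f)(u)|\ll\int_1^u\frac{\mathrm{d}w}{w^r(1+u-w)^r}
\leq2\left(\frac{2}{1+u}\right)^r\int_1^\infty\frac{\mathrm{d}w}{w^r}\ll(1+u)^{-r}\:,
\]
where we have split the integral at its midpoint $w=(1+u)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Lemma \ref{lempnt} gives (\ref{pnt}). Lemmas \ref{lemhyp} and \ref{lemcesaro} give (\ref{cesaro}) with some $a>0$. Finally, a prime with $\log p\leq2^{k+1}$ comes from a node $(l,\lambda)$ with $2^l<\lambda\leq2^{k+1}$. Then $l\leq k$, so $\log p=\lambda\in2^{-l}\Z\subseteq2^{-k}\Z$. Lemma \ref{lemkahane} now gives (\ref{nkahane}).
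\end{proof}

\begin{remark}
The lower bound (\ref{lower}) says more than (\ref{nkahane}). As it holds on half of every interval $[2^k,2^{k+1})$, the system $P$ also satisfies
\[
N(x)-ax=\Omega\left(\frac{x}{\log x}\right)\qquad\mbox{and}\qquad\int_1^\infty\frac{|N(t)-at|}{t^2}\dd t=\infty\:.
\]
\end{remark}

\begin{remark}
The order $m$ of the Ces\`aro mean in (\ref{cesaro}) depends on $n$, and this is so in every example, including those of \cite{d-s-v}. Indeed, suppose that (\ref{riesz}) holds with $\gamma=2m+4$. Multiply it by $x^m$ and take differences of order $m+1$ with steps $\pm x/\log^2x$. Since $N$ is non-decreasing, this gives $N(x)=ax+O(x/\log^2x)$, which implies (\ref{kahane}).
\end{remark}

\end{document}
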